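\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}

\newcommand{\R}{\mathcal R}

\begin{document}

\title{Completing a rainbow matching in four switches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aharoni, Kotlar and Ziv proved that any $n$ matchings of size
$\lceil\frac32 n\rceil+1$ in a bipartite graph have a full rainbow matching.
We give a short, self-contained proof by a single double count. It also shows
that every rainbow matching of size $n-1$ can be made full by exchanging at
most four edges and adding one more.
\end{abstract}

\maketitle

\section{Introduction}

Let $F_1,\ldots,F_n$ be matchings in a bipartite graph. We say that the edges
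of $F_c$ have \emph{color} $c$. An edge lying in several of the matchings is
treated as several parallel edges, so that each edge has just one color. A
matching is \emph{rainbow} if no two of its edges have the same color, and a
rainbow matching is \emph{full} if it uses all $n$ colors. Write $f(n)$ for the
least $m$ such that a full rainbow matching exists whenever every $F_c$ has at
least $m$ edges.

Choosing edges one at a time gives $f(n)\le 2n-1$. For $n>1$ we have
$f(n)\ge n+1$, as is seen by taking $n-1$ copies of one perfect matching of a
cycle of length $2n$ and one copy of the other. Aharoni and Berger proposed
that the lower bound is the true value.

\begin{conjecture}[\cite{AB}]\label{conj:AB}
If $n>1$, then $f(n)=n+1$.
\end{conjecture}

This would imply that every Latin square of order $n$ has a partial transversal
of size $n-1$, as predicted by the Ryser--Brualdi--Stein conjecture and proved
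for large $n$ by Montgomery \cite{Mon}.

The greedy bound was lowered to $\lfloor\frac74 n\rfloor$ by Aharoni, Charbit
and Howard \cite{ACH}, to $\lfloor\frac53 n\rfloor$ by Kotlar and Ziv
\cite{KZ}, to $\frac32 n+o(n)$ by Clemens and Ehrenm\"uller \cite{CE}, and to
$\lceil\frac32 n\rceil+1$ by Aharoni, Kotlar and Ziv \cite{AKZ}. Later
Pokrovskiy \cite{Pok2} obtained $f(n)=n+o(n)$, and Munh\'a Correia, Pokrovskiy
and Sudakov \cite{MPS} derived $f(n)\le n+O(n^{3/4})$ from a theorem of
Bar\'at, Gy\'arf\'as and S\'ark\"ozy \cite{BGS} by a short random sampling
argument. These asymptotic proofs yield the bound of \cite{AKZ} only when $n$
is large. Here we give a simple proof of that bound for every $n$.

\begin{theorem}[Aharoni, Kotlar and Ziv \cite{AKZ}]\label{thm:main}
For every $n\ge1$ we have $f(n)\le\lceil\frac32 n\rceil+1$.
\end{theorem}

The proof in \cite{AKZ} grows an alternating sequence of unbounded length, and
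then treats five configurations separately, according to how the sequence ends.
The proof below needs neither the sequence nor these cases. It uses one
operation, the exchange of a single edge, and counts one set of pairs in two
ways.

Several ingredients come from earlier work. Such exchanges are standard;
compare the switchings of \cite{Pok1}. The set of colors that can be released
by two exchanges appears in \cite{AKZ}, and our Claim~\ref{claim:upper}
corresponds to Claims~1 and~2 there. The idea of using averaging to find a
matched vertex that many colors join to unmatched vertices, and then freeing
that vertex, is found in \cite{CE}, where it is iterated about
$1/(2\varepsilon)$ times to reach $(\frac32+\varepsilon)n$. The new step is
Claim~\ref{claim:lower}, which makes a single count sufficient.

\section{Proof of Theorem~\ref{thm:main}}

We start with a rainbow matching of size $n-1$ and change its missing color by
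exchanging one edge at a time. More than half of the colors can be reached in
one step. So after two steps we can return to one of these colors, and from
there most further steps lead to colors that could have been reached in two.
This lets us confine the count to the colors reachable in two steps.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $n$, the case $n=1$ being trivial. Let $F_1,\ldots,F_n$ be
matchings of size at least $\lceil\frac32 n\rceil+1$ in a bipartite graph with
sides $U$ and $W$, and suppose that they have no full rainbow matching. Put
$k=\lceil n/2\rceil+2$. Then
\begin{equation}\label{eq:k}
|F_c|\ge n-1+k\quad\text{for all }c,\qquad\text{and}\qquad n\le 2k-4.
\end{equation}
By induction there is a matching $R=\{r_1,\ldots,r_{n-1}\}$ with
$r_i=u_iw_i\in F_i$, where $u_i\in U$ and $w_i\in W$. Put
$X=U\setminus\{u_1,\ldots,u_{n-1}\}$ and $Y=W\setminus\{w_1,\ldots,w_{n-1}\}$.
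By \eqref{eq:k}, each $F_c$ has at least $k$ edges meeting $X$ and at least $k$
edges meeting $Y$.

Let $T$ be any rainbow matching whose vertices in $W$ are exactly
$w_1,\ldots,w_{n-1}$, and let $c$ be the one color that it misses. Since $T$
cannot be extended,
\begin{equation}\label{eq:blocked}
\text{every edge of $F_c$ meeting $Y$ has its other endpoint covered by $T$.}
\end{equation}
Thus, if $e\in F_c$ has an endpoint in $X$ not covered by $T$, then $e$ meets
exactly one edge $g$ of $T$, and meets it in $W$. We call the replacement of
$g$ by $e$ a \emph{switch}, and say that $e$ \emph{displaces} $g$. The result
is a rainbow matching with the same vertices in $W$, and it misses the color
of~$g$.

\begin{notation}
Let $\R_d$ be the set of matchings obtainable from $R$ by at most $d$ switches,
and let $C_d$ be the set of colors missed by members of $\R_d$. Note that
$n\in C_1\subseteq C_2$.
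\end{notation}

Every $T\in\R_d$ has the following two properties.
\begin{enumerate}
\item[(a)] $T$ covers at most $d$ vertices of $X$, and so admits at least $k-d$
switches. These displace distinct edges of $T$, since the entering edges belong
to one matching. Hence $T$ and the resulting matchings all miss different
colors. In particular, $|C_1|\ge k+1$.
\item[(b)] If $T$ misses a color $i\ne n$, then $u_i$ is uncovered in $T$ and
stays uncovered under further switches. Indeed, $r_i\notin T$, and every edge
brought in by a switch has its $U$-endpoint in $X$.
\end{enumerate}

Call a pair $(c,i)\in C_2\times(C_2\setminus\{n\})$ a \emph{gap} if no edge of
$F_c$ joins $u_i$ to $Y$.

\begin{claim}\label{claim:upper}
For $d\in\{1,2\}$ and each $c\in C_d$, there are at most $k-5+d$ gaps $(c,i)$.
\end{claim}

\begin{proof}
Take $T\in\R_d$ missing $c$. By \eqref{eq:blocked}, $F_c$ joins at least $k$
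vertices of $T$ to $Y$. At most $d$ of them lie in $X$, and the rest are among
$u_1,\ldots,u_{n-1}$. This leaves at most $n-1-(k-d)\le k-5+d$ possibilities
for $i$.
\end{proof}

\begin{claim}\label{claim:lower}
For each $i\in C_2\setminus\{n\}$, there are at least $k-3$ gaps $(c,i)$.
\end{claim}

\begin{proof}
Take $T\in\R_2$ missing $i$. By (a), the switches of $T$ lead to at least $k-2$
different missing colors. Since $(k-2)+|C_1|\ge 2k-1>n$, one of these switches
produces a matching $T'\in\R_3$ that misses a color $s\in C_1$. Choose
$R'\in\R_1$ that also misses $s$.

The matchings $T$, $T'$ and $R'$ were produced by at most four switches in all,
so together they cover at most four vertices of $X$. At least $k-4$ edges
$e\in F_s$ meet $X$ outside these vertices, and each such $e$ can be switched
into both $T'$ and $R'$. The edge $g$ that $e$ displaces from $T'$ has its
color in $C_2$:
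\begin{itemize}
\item If $g\in R$, then $g\in R'$, because $g$ does not have color $s$. So $e$
displaces $g$ from $R'$ too, giving a member of $\R_2$ that misses the color
of $g$.
\item If $g\notin R$, then $g$ entered in one of the at most three switches
leading to $T'$. Just before that switch, its color was missed by a member
of $\R_2$.
\end{itemize}
Thus $T'$ and the matchings obtained from it by switching in one of the edges
$e$ miss at least $k-3$ different colors $c\in C_2$. By (b), none of these
matchings covers $u_i$. So, by \eqref{eq:blocked}, $(c,i)$ is a gap for each of
these colors.
\end{proof}

By Claim~\ref{claim:upper}, each color in $C_2$ is the first coordinate of at
most $k-3$ gaps, and each color in $C_1$ of at most $k-4$. Comparing with
Claim~\ref{claim:lower}, we get
\[
(k-3)(|C_2|-1)\ \le\ \text{number of gaps}\ \le\ (k-3)|C_2|-|C_1|.
\]
Hence $|C_1|\le k-3$, contradicting (a).
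\end{proof}

\begin{remark}
We applied \eqref{eq:blocked} only to members of $\R_4$, and, after renaming
the colors, $R$ can be any rainbow matching of size $n-1$. So, when all the
$F_c$ have size at least $\lceil\frac32 n\rceil+1$, every rainbow matching of
size $n-1$ can be made full by at most four switches followed by the addition
of one edge.
\end{remark}

\begin{remark}
One further observation gives $f(n)\le\lfloor\frac32 n\rfloor+1$, which is
better by one for odd $n$. In the proof of Claim~\ref{claim:lower}, the edge of
color $i$ in $T'$ shares its $W$-endpoint with the edge of color $s$ in $T$.
The latter is not one of the chosen edges $e$, and $F_s$ is a matching, so none
of these edges displaces the former. Hence the pair $(i,i)$, which is a gap by
(b) and \eqref{eq:blocked}, was not counted, and Claim~\ref{claim:lower} holds
with $k-2$ in place of $k-3$. Now run the proof with $k=\lfloor n/2\rfloor+2$,
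so that $n\le 2k-3$. We still have $2k-1>n$, and the bound in
Claim~\ref{claim:upper} becomes $k-4+d$. The final count gives $|C_1|\le k-2$,
again contradicting (a).
\end{remark}

\begin{thebibliography}{10}

\bibitem{AB}
R.~Aharoni and E.~Berger, \emph{Rainbow matchings in $r$-partite $r$-graphs},
Electron. J. Combin. \textbf{16} (2009), no.~1, R119.

\bibitem{ACH}
R.~Aharoni, P.~Charbit, and D.~Howard, \emph{On a generalization of the
Ryser--Brualdi--Stein conjecture}, J. Graph Theory \textbf{78} (2015),
143--156.

\bibitem{AKZ}
R.~Aharoni, D.~Kotlar, and R.~Ziv, \emph{Representation of large matchings in
bipartite graphs}, SIAM J. Discrete Math. \textbf{31} (2017), 1726--1731.
Claim numbers refer to arXiv:1601.00943.

\bibitem{BGS}
J.~Bar\'at, A.~Gy\'arf\'as, and G.~N. S\'ark\"ozy, \emph{Rainbow matchings in
bipartite multigraphs}, Period. Math. Hungar. \textbf{74} (2017), 108--111.

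\bibitem{CE}
D.~Clemens and J.~Ehrenm\"uller, \emph{An improved bound on the sizes of
matchings guaranteeing a rainbow matching}, Electron. J. Combin. \textbf{23}
(2016), no.~2, P2.11.

\bibitem{KZ}
D.~Kotlar and R.~Ziv, \emph{Large matchings in bipartite graphs have a rainbow
matching}, European J. Combin. \textbf{38} (2014), 97--101.

\bibitem{Mon}
R.~Montgomery, \emph{A proof of the Ryser--Brualdi--Stein conjecture for large
even $n$}, arXiv:2310.19779.

\bibitem{MPS}
D.~Munh\'a Correia, A.~Pokrovskiy, and B.~Sudakov, \emph{Short proofs of
rainbow matching results}, arXiv:2108.07734.

\bibitem{Pok1}
A.~Pokrovskiy, \emph{Rainbow matchings and rainbow connectedness}, Electron. J.
Combin. \textbf{24} (2017); arXiv:1504.05373.

\bibitem{Pok2}
A.~Pokrovskiy, \emph{An approximate version of a conjecture of Aharoni and
Berger}, Adv. Math. \textbf{333} (2018), 1197--1241.

\end{thebibliography}

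\end{document}
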